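# Sasaki structures with distinct basic Hodge numbers from cyclic branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kotschick and Placini on negative Sasaki structures on connected sums of copies of $S^2\times S^3$. All its parts follow by considering the link of $g+u^N$, with $g$ weighted homogeneous. The Milnor number of $g$ fixes the manifold, its geometric genus is a basic Hodge number, and varying $N$ changes the contact structure. The same links give, in every odd dimension $\geq 5$, highly connected manifolds with arbitrarily many Sasaki structures of distinct basic Hodge numbers.

## 1. Introduction

The Reeb foliation of a Sasaki manifold is transversely Kähler, and so it has Hodge numbers $h^{p,q}_B$, called basic. Kotschick and Placini [KP] showed that these are not determined by the manifold and its almost contact structure. This holds even among negative structures, those whose basic first Chern class has a negative definite representative. The aim of this note is to derive their main theorem from a single construction.

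### 1.1. Basic Hodge numbers

The first published pair of Sasaki structures on one manifold with different basic Hodge numbers is in [GNT]. One of these structures is positive and the other is null. The negative examples of [KP] are circle bundles over projective manifolds, and each part of the main theorem there needs its own supply of bases. These are the homeomorphic surfaces of Braungardt and Kotschick, hypersurfaces selected by the Chinese Remainder Theorem, and Horikawa surfaces paired with complete intersections. Higher dimensions require the diffeomorphic complete intersections found by Wang and Du. We shall use none of these constructions.

### 1.2. Links and contact topology

We work instead with links of singularities, which were used to construct negative Sasaki structures in [BGM, Go]. Durfee and Kauffman [DK] noticed that suitable cyclic branched covers of spheres have free homology, and Boyer and Galicki [BG1] applied this to positive Sasaki structures.

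The idea of varying one exponent to change the contact structure goes back to Ustilovsky [Us]. Boyer, Macarini and van Koert [BMvK] combined it with the mean Euler characteristic in the positive case. Our formula (3) is the analogue of a formula of Chiang, Ding and van Koert [CDvK] for powers of fibered Dehn twists. What we add is that on these covers the topology, the top Hodge number and the contact structure can be adjusted separately.

### 1.3. Statement of results

Let $M_n=n(S^2\times S^3)$ and $N_n=M_n\#(S^2\widetilde\times S^3)$. Equivalence of contact structures is generated by diffeomorphisms and isotopies, so by Gray's theorem it means contactomorphism.

**Theorem 1.** *In each of the following statements the Sasaki structures are negative, and their almost contact structures lie in one homotopy class.*

*(A) On $M_{12}$ there are infinitely many Sasaki structures, no two of which have equivalent contact structures.*

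*(B) Given $k$, some $M_n$ carries $k$ Sasaki structures, any two of which have both different $h^{2,0}_B$ and inequivalent contact structures.*

*(C) For $k=2$, statement (B) holds with any $n=80m+76$ and with any $n=80m+73$, where $m\geq0$.*

This contains [KP, Theorem 1]. The two progressions in (C) have the following origin. In the version of [KP] dated February 9, 2022, part (C) is stated for $n=80m+76$. That number is the Euler characteristic of the base surfaces used there, and the argument given yields $n=80m+73$ with $m$ positive and even. We cover both readings.

The next statement is [KP, Theorem 2]. Since links are spin, it gets a separate short argument.

**Theorem 2.** *Given $k$, some $N_n$ carries $k$ negative Sasaki structures with different values of $h_B^{2,0}$.*

Finally, we strengthen [KP, Theorem 3], which provides pairs of structures, on manifolds that are not simply connected in dimension $9$.

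**Theorem 3.** *Given $r\geq2$ and $k$, there are closed $(r-1)$-connected $(2r+1)$-manifolds of infinitely many homotopy types, each carrying $k$ negative Sasaki structures with different values of $h_B^{r,0}$.*

Like [KP], we quote the classification of simply connected $5$-manifolds and one result from the theory of holomorphic curves. In [KP] the latter is Hamilton's theorem [Ha], and here it is the formula for the mean Euler characteristic. Our links are only quasi-regular. The theorems of [KP] do not assert regularity, but Remark 10 gives regular examples for their parts (A) and (B).

## 2. Links and their transverse geometry

All polynomials whose links we consider are weighted homogeneous, with real coefficients and an isolated critical point at the origin. Let $f(z_0,\dots,z_{r+1})$ be one, with $r\geq1$, positive integer weights $w_j$ and degree $d$. Put $|w|=\sum w_j$. We recall some standard facts about its link $L=f^{-1}(0)\cap S^{2r+3}$.

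* $L$ has a Sasaki structure whose Reeb flow is the weighted circle action. The contact structure has $c_1=0$, and the Sasaki structure is negative if $d>|w|$ [BG2, Section 9.2].
* $L$ is $(r-1)$-connected and bounds an $r$-connected parallelizable manifold, whose interior is the Milnor fibre $F=f^{-1}(1)$. This fibre has the homotopy type of a wedge of $\mu(f)=\prod(d/w_j-1)$ spheres of middle dimension [Mi, MO].
* The monodromy $T$ on the middle homology of $F$ is induced by the action of $e^{2\pi i/d}$, so $T^d=1$. The link is a rational homology sphere if and only if $T-1$ is injective [Mi].
* For the link of $f+u^N$, which is the $N$-fold cyclic cover of the sphere branched along $L$, the group $H_{r+1}$ is the cokernel of $1+T+\dots+T^{N-1}$ [DK]; see also [BG1, Section 2].

The next lemma is also well known, compare [St].

**Lemma 4.** *The number $h^{r,0}_B(L)$ counts the solutions of $\sum k_jw_j=d$ in positive integers.*

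*Proof.* On $V=f^{-1}(0)\setminus\{0\}$ the residue $\Omega=dz_0\wedge\dots\wedge dz_{r+1}/df$ is a holomorphic volume form of weight $|w|-d$. Let $Z$ generate the $\mathbb C^*$-action. Basic holomorphic $r$-forms on $L$ correspond to invariant holomorphic $r$-forms on $V$ annihilated by $\iota_Z$. These are the forms $P\,\iota_Z\Omega$ with $P$ holomorphic of weight $d-|w|$.

Since $f^{-1}(0)$ is normal, $P$ is the restriction of a polynomial of that weight, which is unique because $d-|w|<d$. Multiplication by $z_0\cdots z_{r+1}$ matches the monomials of weight $d-|w|$ with the solutions in the statement. $\square$

Now let $g$ be a polynomial in $r+1\geq3$ variables, with weights $w_0,\dots,w_r$ and degree $d$. Set
$$
\gamma(g)=\#\Big\{k\in\mathbb Z_{>0}^{r+1} : \sum k_jw_j<d\Big\}.
$$
Call $g$ *admissible* if its link $K$ is a rational homology sphere and $\gamma(g)>0$. The second condition says that $d>|w|$. For admissible $g$ the number $\gamma(g)$ is the geometric genus of the singularity, but we need only its definition. Let $L_\ell(g)$ be the link of $g+u^{\ell d}$.

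**Proposition 5.** *If $g$ is admissible and $\ell\geq2$, then $L_\ell(g)$ is a negative Sasaki manifold of dimension $2r+1$ with*
$$
H_r(L_\ell(g);\mathbb Z)\cong\mathbb Z^{\mu(g)},\qquad h^{r,0}_B(L_\ell(g))=\gamma(g).
$$

*Proof.* The monodromy of $g$ satisfies $(T-1)(1+T+\dots+T^{\ell d-1})=0$. The first factor is injective, so the second vanishes and has cokernel $\mathbb Z^{\mu(g)}$.

The polynomial $g+u^{\ell d}$ has weights $(\ell w_0,\dots,\ell w_r,1)$ and degree $\ell d$. The degree exceeds the sum of the weights by $\ell(d-|w|)-1>0$, which gives negativity. By Lemma 4, the number $h_B^{r,0}$ counts the positive solutions of $\ell\sum_{j\leq r} k_jw_j+k_{r+1}=\ell d$. There is exactly one for each $k$ counted by $\gamma(g)$. $\square$

## 3. Some singularities with distinct geometric genera

We need admissible polynomials with equal $\mu$ and different $\gamma$. Finding them is a matter of counting lattice points.

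**Lemma 6.** *Given $r\geq2$ and $k$, there are $k$ admissible polynomials in $r+1$ variables with the same Milnor number and with different values of $\gamma$. The Milnor number can be taken arbitrarily large.*

*Proof.* For odd numbers $p=2a+1\geq3$ and $q\geq3$ let
$$
g=x^2+y_1^p+\dots+y_{r-1}^p+z^q,\qquad d=2pq,\qquad \mu=(2a)^{r-1}(q-1).
$$
The power $T^{pq}$ is induced by the involution $x\mapsto-x$ of $F$, whose quotient is $\mathbb C^r$. Therefore it fixes no non-zero class in $H_r(F;\mathbb Q)$, and $T-1$ is injective.

Fix $a$ and let $q$ grow. Writing $t_+=\max(t,0)$ and $|i|=i_1+\dots+i_{r-1}$, we have
$$
\gamma(g)=\frac qp\sum_{i\in\mathbb Z_{>0}^{r-1}}\big(a+\tfrac12-|i|\big)_++O(1).
$$
The sum is the average of $\sum(a-|i|)_+=\binom ar$ and $\sum(a+1-|i|)_+=\binom{a+1}r$. Hence
$$
\gamma(g)=\rho(a)\,\mu+O(1),\qquad \rho(a)=\frac{\binom ar+\binom{a+1}r}{2(2a+1)(2a)^{r-1}}. \tag{1}
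$$
The rational function $\rho$ is positive for $a\geq r$, and it is not constant: for $r=2$ it is $a/(8a+4)$, and for $r>2$ it vanishes at $a=1$.

Choose $k$ integers $a\geq r$ with different $\rho(a)$, and let $\mu$ be a large common multiple of the numbers $2(2a)^{r-1}$. Each $q=1+\mu/(2a)^{r-1}$ is then odd, and by (1) the resulting values of $\gamma$ are positive and distinct. $\square$

**Lemma 7.** *For $m\geq0$, each of $80m+76$ and $80m+73$ is the Milnor number of two admissible polynomials in three variables with different $\gamma$.*

*Proof.* Take $g=x^2+h(y,z)$, where $h$ has weights $\alpha,\beta$ and degree $D$. Then $\gamma(g)$ counts the pairs of positive integers $(i,j)$ with $j<\lambda_i$, where $\lambda_i=(D/2-i\alpha)/\beta$. We use the following polynomials. The $\lambda_i$ not listed are less than $1$.

| $h$ | $s$ | $(\alpha,\beta;D)$ | $\mu$ | $\lambda_1,\lambda_2,\dots$ |
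|---|---|---|---|---|
| $y^3+z^s$ | $40m+39$ | $(s,3;3s)$ | $80m+76$ | $\frac s6$ |
| $y^6z+z^s$ | $16m+15$ | $(\frac{s-1}2,3;3s)$ | $80m+76$ | $\frac{2s+1}6,\ \frac{s+2}6$ |
| $y^5z+z^s$ | $20m+18$ | $(s-1,5;5s)$ | $80m+73$ | $\frac{3s+2}{10},\ \frac{s+4}{10}$ |
| $y^9z+z^s$ | $10m+9$ | $(s-1,9;9s)$ | $80m+73$ | $\frac{7s+2}{18},\ \frac{5s+4}{18},\ \frac{3s+6}{18},\ \frac{s+8}{18}$ |

No listed $\lambda_i$ is an integer. Lemma 4, applied to the $3$-manifold $K$, therefore gives $b_1(K)=2h_B^{1,0}(K)=0$. Moreover, $\gamma$ is the sum of the integer parts of the listed numbers and is positive. So all four polynomials are admissible.

In the second and third rows this sum is $8m+7$. In the first row it is less than $(40m+39)/6<8m+7$. In the fourth row it equals $6,16,26$ for $m=0,1,2$, and for $m\geq3$ it exceeds $\sum\lambda_i-4=(80m+46)/9>8m+7$. Thus the first and fourth rows never give $8m+7$. $\square$

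## 4. Five-dimensional examples

To tell contact structures apart we use the mean Euler characteristic. Write $L^t$ for the fixed set of $t\in S^1$, which is empty for all but finitely many $t$.

**Proposition 8** ([KvK]). *For a five-dimensional link $L$ with $\gcd(w_0,\dots,w_3)=1$ and $d>|w|$, the number*
$$
\chi_m(L)=\frac1{2(d-|w|)}\sum_{t\in S^1}\chi(L^t/S^1) \tag{2}
$$
*depends only on the equivalence class of the contact structure.*

*Proof.* We specialize the following result of [KvK, Section 5], which extends one in [FSvK]; see also [BMvK, Section 4] and [Ue, Section 4.3]. Let $L$ be a simply connected contact manifold whose symplectization has symplectically trivial tangent bundle. Let $W$ be a simply connected Liouville filling with $c_1(W)=0$. Suppose that the Reeb flow of some contact form is an effective circle action with unitary linearization, and that its principal orbits have Maslov index $\nu\neq0$. Then the mean Euler characteristic of the positive $S^1$-equivariant symplectic homology of $W$ is
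$$
\frac1{|\nu|}\sum_{t\in S^1}(-1)^{\nu_t-\frac12\dim(L^t/S^1)}\chi(L^t/S^1),
$$
where $\nu_t$ is the Robbin–Salamon index of the orbits closing up at $t$.

For a link, the Milnor fibre is such a filling, and the Reeb flow is unitary because the structure is Sasaki. The tangent bundle $\ker df$ of the symplectization is stably trivial of complex rank $3$, and so it is trivial over a $5$-complex. The form $\iota_Z\Omega$ trivializes the determinant of the contact distribution and has weight $|w|-d$, so $\nu=2(|w|-d)$. The index of a path in $U(2)$ starting at the identity has the parity of the number of eigenvalues $\neq1$ at its endpoint. Here that number is $2-\frac12\dim(L^t/S^1)$, so all signs are positive and we obtain (2).

Complex conjugation reverses the coorientation of a link. Hence two contactomorphic links are filled by the same $W$, and (2) computes the same invariant of $W$ for both. $\square$

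**Proposition 9.** *Let $g$ be admissible in three variables. The links $L_\ell(g)$ with $\ell\geq2$ define negative Sasaki structures on $M_{\mu(g)}$ with $h^{2,0}_B=\gamma(g)$. Their contact structures are pairwise inequivalent, and all lie in the unique homotopy class of almost contact structures with $c_1=0$.*

*Proof.* The link $L=L_\ell(g)$ is simply connected and spin, and $H_2(L)\cong\mathbb Z^{\mu}$ by Proposition 5. Smale's classification [Sm] identifies it with $M_\mu$ as an oriented manifold. On $M_\mu$ almost contact structures are determined up to homotopy by $c_1$ [Ge]. It remains to evaluate (2).

Let $E=\sum_{t\in S^1}\chi(K^t/S^1)$, taken for the action with the weights of $g$. As $K$ is a rational homology $3$-sphere, each $K^t/S^1$ is either a $2$-sphere or a finite set. Thus $E>0$.

The variable $u$ has weight $1$. So for $t\neq1$ the set $L^t$ lies in $K=\{u=0\}$, where it equals $K^{t^\ell}$. For $t=1$, the quotient $L/S^1$ is the union of $K/S^1$ and the affine surface $\{g+1=0\}\cong F$, which has Euler characteristic $1+\mu$. Since $t\mapsto t^\ell$ is $\ell$-to-one, we obtain
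$$
2\chi_m(L_\ell(g))=\frac{\ell E+1+\mu}{\ell(d-|w|)-1}=\frac{E+(1+\mu)/\ell}{d-|w|-1/\ell}. \tag{3}
$$
This is strictly decreasing in $\ell$. $\square$

*Proof of Theorem 1.* For (A), apply Proposition 9 to $x^2+y^3+z^7$. Its link is a Brieskorn homology sphere, and it has $\mu=12$ and $\gamma=1$.

For (B), apply Proposition 9 to the $k$ polynomials of Lemma 6 with $r=2$. This gives $k$ families on one $M_n$, with a different $h^{2,0}_B$ for each family. Every family contains infinitely many inequivalent contact structures. We can therefore pick one member from each in turn, inequivalent to those already picked.

For (C), do the same with the pairs of Lemma 7. $\square$

We turn to the non-spin case. Here we use covers of the quadric, a familiar source of surfaces with controlled canonical class; compare Catanese [Ca].

*Proof of Theorem 2.* For $j=3,3^2,\dots,3^k$ put $p=3^{j+1}$ and $q=3^{2\cdot3^k-j+1}$. Then $p\leq q$, both are $\equiv1\bmod 4$, and $pq$ is independent of $j$. Let $X_j$ be the double cover of $\mathbb CP^1\times\mathbb CP^1$ branched along a smooth curve of bidegree $(p+1,q+1)$. This curve is ample, so $X_j$ is simply connected [Co]. The curve has genus $pq$, and the canonical bundle of $X_j$ is the pullback of the ample bundle $\mathcal O(\frac{p-3}2,\frac{q-3}2)$. Hence
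$$
c_2=6+2pq,\qquad h^{2,0}=\tfrac14(p-1)(q-1),\qquad c_1^2=(p-3)(q-3)\equiv4\bmod 8 .
$$
So the $X_j$ have equal $b_2$ and different $h^{2,0}$, and they are not spin.

The Néron–Severi lattice of $X_j$ is primitive in $H^2(X_j;\mathbb Z)$ and has rank at least two. Choose a basis $A,B,\dots$ of it with $A$ ample. For large $c$, the classes $A$ and $cA+B$ are ample, primitive and distinct modulo $2$. Let $e$ be one of them which does not reduce to $w_2(X_j)$.

The circle bundle with Euler class $e$ is a negative Sasaki manifold whose basic Hodge numbers are those of $X_j$. By the homotopy and Gysin sequences it is simply connected and not spin, and $H_2$ is free of rank $b_2(X_j)-1=2pq+3$. By Barden's classification [Ba] it is $N_{2pq+2}$. $\square$

**Remark 10.** The same surfaces give regular structures as in Theorem 1 (B). Since $j$ divides $2\cdot3^k-j$, the number $p-3$ divides $q-3$. Thus $c_1(X_j)$ is $-(p-3)/2$ times a class which has degree $2$ on the fibres of one projection. That class is primitive because $X_j$ is not spin. Taking it as the Euler class gives $k$ structures on $M_{2pq+3}$ whose contact structures have $c_1=0$. They are pairwise inequivalent by [Ha, Corollary 43], because the divisibilities $(p-3)/2$ of the $c_1(X_j)$ differ.

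## 5. Higher dimensions

For $r\geq3$, consider the closed $(r-1)$-connected $(2r+1)$-manifolds with $H_r\cong\mathbb Z^\mu$ which bound $r$-connected parallelizable manifolds. Their classification, due to Wall, Durfee, Wilkens and Crowley, is recorded in [BG1, Section 1]. For odd $r$, each is the connected sum of $\mu(S^r\times S^{r+1})$ with an element of the finite group $bP_{2r+2}$. For even $r$ there are at most three of them.

In either case the number of diffeomorphism types has a bound $c(r)$ independent of $\mu$. By Smale's theorem the same holds for $r=2$, with $c(2)=1$.

*Proof of Theorem 3.* Use Lemma 6 to find $k\,c(r)$ admissible polynomials in $r+1$ variables with a common Milnor number $\mu$ and different values of $\gamma$. By Proposition 5 their links $L_2(g)$ are negative, have $H_r\cong\mathbb Z^\mu$, and have different $h^{r,0}_B$. At least $k$ of them are diffeomorphic to one another. Since $\mu$ can be arbitrarily large, infinitely many homotopy types occur. $\square$

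## References

[Ba] D. Barden, *Simply connected five-manifolds*, Ann. of Math. 82 (1965).

[BG1] C. P. Boyer and K. Galicki, *Highly connected manifolds with positive Ricci curvature*, Geom. Topol. 10 (2006).

[BG2] C. P. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[BGM] C. P. Boyer, K. Galicki and P. Matzeu, *On eta-Einstein Sasakian geometry*, Comm. Math. Phys. 262 (2006).

[BMvK] C. P. Boyer, L. Macarini and O. van Koert, *Brieskorn manifolds, positive Sasakian geometry, and contact topology*, Forum Math. 28 (2016).

[Ca] F. Catanese, *Connected components of moduli spaces*, J. Differential Geom. 24 (1986).

[CDvK] R. Chiang, F. Ding and O. van Koert, *Open books for Boothby–Wang bundles, fibered Dehn twists and the mean Euler characteristic*, J. Symplectic Geom. 12 (2014).

[Co] M. Cornalba, *Una osservazione sulla topologia dei rivestimenti ciclici di varietà algebriche*, Boll. Un. Mat. Ital. A (5) 18 (1981).

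[DK] A. H. Durfee and L. H. Kauffman, *Periodicity of branched cyclic covers*, Math. Ann. 218 (1975).

[FSvK] U. Frauenfelder, F. Schlenk and O. van Koert, *Displaceability and the mean Euler characteristic*, Kyoto J. Math. 52 (2012).

[Ge] H. Geiges, *Contact structures on 1-connected 5-manifolds*, Mathematika 38 (1991).

[GNT] O. Goertsches, H. Nozawa and D. Töben, *Rigidity and vanishing of basic Dolbeault cohomology of Sasakian manifolds*, J. Symplectic Geom. 14 (2016).

[Go] R. R. Gomez, *Lorentzian Sasaki–Einstein metrics on connected sums of $S^2\times S^3$*, Geom. Dedicata 150 (2011).

[Ha] M. J. D. Hamilton, *Inequivalent contact structures on Boothby–Wang five-manifolds*, Math. Z. 274 (2013).

[KP] D. Kotschick and G. Placini, *Sasaki structures distinguished by their basic Hodge numbers*, Bull. Lond. Math. Soc. 54 (2022).

[KvK] M. Kwon and O. van Koert, *Brieskorn manifolds in contact topology*, Bull. Lond. Math. Soc. 48 (2016).

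[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton, 1968.

[MO] J. Milnor and P. Orlik, *Isolated singularities defined by weighted homogeneous polynomials*, Topology 9 (1970).

[Sm] S. Smale, *On the structure of 5-manifolds*, Ann. of Math. 75 (1962).

[St] J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977).

[Ue] P. Uebele, *Symplectic homology of some Brieskorn manifolds*, Math. Z. 283 (2016).

[Us] I. Ustilovsky, *Infinitely many contact structures on $S^{4m+1}$*, Internat. Math. Res. Notices (1999), no. 14.
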